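\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bm}{\bar{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Quasi-periodic Librations around De Sitter's Orbits for All Small Masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

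\begin{abstract}
Broer and Zhao found a set of positive measure of quasi-periodic orbits librating around De Sitter's periodic orbits of three satellites in $4:2:1$ resonance, in the plane and for almost all small masses. We prove this for all sufficiently small masses, whatever their ratios, in the plane and in space. Every orbit of the family is linearly stable in space, and the invariant tori have density one at all but finitely many of these orbits. For masses with bounded ratios, again with no exceptional set, we obtain the same conclusions for simple first-order resonant chains of any length, and we find librating tori of positive measure in the presence of Callisto or of any number of non-resonant satellites.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The mean motions of Io, Europa and Ganymede are nearly in the proportion $4:2:1$. A commensurability of such low order puts these satellites outside the scope of Arnold's theorem on planetary motions \cite{Fej}, \cite{CP}, whose tori have non-resonant mean motions. De Sitter \cite{dS} took as a first approximation a family of orbits which are periodic in a rotating frame and linearly stable in the plane. Broer and Zhao \cite[Thms 1.2, 1.3]{BZ} obtained a set of positive measure of quasi-periodic orbits librating around this family, in the plane and for almost all small masses, with or without Callisto. See also Broer and Han{\ss}mann \cite{BH}.

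The word ``almost'' comes from the method. The masses are the parameters by which the frequencies are moved, and one concludes by Fubini's theorem, so that nothing is learned about any one given system. Broer and Zhao remark that given masses would call for Birkhoff invariants which are hard to compute \cite[Rem.~6.1]{BZ}. They also ask whether the family is linearly stable in space \cite[Question 4.1]{BZ}. In this article we remove the exceptional set of masses and answer their question.

Let $m_0$ be the central mass and $m_1,\dots,m_n$ the masses of the satellites. Put
$$\mu=(m_1+\dots+m_n)/m_0,\qquad \bm_i=m_i/(\mu m_0).$$
The central body may be fixed (the $1+n$-body problem) or free (the $(n+1)$-body problem, reduced by translations). \emph{All three theorems below hold in both models, in the plane and in space.} In space we take the angular momentum to be vertical, which defines an invariant symplectic manifold of dimension $6n-2$. Statements about measure pass to the whole phase space by rotation.

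A \emph{KAM torus} is a smooth invariant Lagrangian torus with Diophantine linear flow. An orbit which is periodic in a rotating frame sweeps out a $2$-torus under the rotations about the vertical axis. We call the orbit \emph{KAM stable} if the proportion of the $\delta$-neighborhood of this $2$-torus filled by KAM tori tends to $1$ as $\delta\to0$.

We normalize the period to $2\pi$ and parametrize De Sitter's family by the rate $\nu$ at which the pericentres regress. The mean motions are then $4-\nu,\,2-\nu,\,1-\nu$, and the eccentricities are $O(\eps)$, where $\eps=\mu/\nu$. We follow the family over the range
\begin{equation}\label{eq:range}
\eps\nu=\mu,\qquad 0<\eps\le\eps_0,\qquad 0<\nu\le\eps_0 .
\end{equation}
One end of this range is the regime $\mu\ll e\ll1$ of \cite{BZ}. At the other end the eccentricities are $O(\mu)$.

\begin{theo}\label{Theo:A}
Let $n=3$. There exist $\eps_0,\mu_0>0$ such that for all positive masses with $\mu\le\mu_0$, De Sitter's family exists over the range \eqref{eq:range}, all its orbits are linearly stable, and all but finitely many of them are KAM stable. In particular, arbitrarily close to each orbit of the family there is a set of positive measure of quasi-periodic orbits on which the Laplace angle $\lambda_1-3\lambda_2+2\lambda_3$ librates around $\pi$.
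\end{theo}

Here $\lambda_i$ are the mean longitudes. We denote the longitudes of the pericentres by $\varpi_i$.

Our argument is not tied to three satellites. A \emph{simple chain} of length $k\ge2$ is a sequence of positive integers $N_1>\dots>N_k$ without common divisor such that $N_i/N_{i+1}=(p_i+1)/p_i$ with $p_i$ an integer, while no ratio $N_i/N_j$ with $j>i+1$ has this form. Its \emph{critical arguments} are $(p_i+1)\lambda_{i+1}-p_i\lambda_i-\varpi_j$ with $j=i,i+1$.

\begin{theo}\label{Theo:B}
Given a simple chain of length $n$ and $c>0$, there exist $\eps_0,\mu_0>0$ with the following property. For all masses with $\mu\le\mu_0$ and $\min\bm_i\ge c$, there is a family of orbits over the range \eqref{eq:range}, periodic in a rotating frame, with mean motions $N_i-\nu$ and librating critical arguments. All these orbits are linearly stable, and all but finitely many are KAM stable.
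\end{theo}

We may also add satellites which take no part in the resonance. Callisto corresponds to $k=3$, $n=4$ and any Diophantine number $N_4\in(0,1)$ in the next statement.

\begin{theo}\label{Theo:C}
Let $N_1,\dots,N_k$ be a simple chain, let $N_{k+1},\dots,N_n>0$ be such that $(1,N_{k+1},\dots,N_n)$ is Diophantine, and let $c>0$. For every small enough $e>0$ there exists $\mu_0>0$ such that, for all masses with $\mu\le\mu_0$ and $\min\bm_i\ge c$, there is a set of positive measure of KAM tori on which
\begin{itemize}
\item the mean motions are $N_i+O(\mu)$, $i=1,\dots,n$;
\item the first $k$ eccentricities are of order $e$, and the others are $O(e^2)$;
\item the critical arguments of the chain librate.
\end{itemize}
\end{theo}

In Thms \ref{Theo:B} and \ref{Theo:C} we do not obtain a threshold independent of $c$. None of our thresholds is explicit, so we make no claim about the actual masses of Jupiter's satellites.

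The equilibria of truncated planar models of resonant chains are well known, see Delisle \cite{Del}. For the Galilean chain, Pucacco \cite{Puc} followed them from the near-resonant regime to exact commensurability and studied their Lyapunov stability in such a model. From Herman and F\'ejoz \cite{Fej} we take the principle that KAM tori exist as soon as the frequencies of the linearized motion satisfy no linear relation identically in the actions. A recent preprint of Yuan \cite{Yuan} announces tori of positive measure near every analytic Diophantine elliptic fixed point. We do not use it; for given masses one would still have to find a Diophantine orbit in the family.

The difficulty is that, once the masses are fixed, the resonance leaves only the parameter $\nu$ and a trivial scaling. We show that the normal frequencies are nevertheless linearly independent functions of $\nu$. For the secular frequencies this rests on the algebraic independence of certain Laplace coefficients, and on a pole at second order in the masses which breaks Herman's resonance. For the frequencies of the Laplace angles it rests on the monodromy of an algebraic curve. No Birkhoff invariant is calculated, and no computer is used.

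Section \ref{Sec:form} fixes the notation, and Section \ref{Sec:pert} describes the averaged perturbing function. The periodic orbits and their linear stability are the subject of Section \ref{Sec:per}. The independence of the frequencies is proved in Section \ref{Sec:freq}. Section \ref{Sec:KAM} contains the KAM statement, which is applied to chains in Section \ref{Sec:tori} and to chains with further satellites in Section \ref{Sec:Callisto}.

\section{Formulations: The $1+n$-Body Problem and the $(n+1)$-Body Problem}\label{Sec:form}

\subsection{The Hamiltonian}
Take $m_0$ and the gravitational constant equal to $1$. Let $\mathbf q_i$ be the positions relative to the central body and $m_i\mathbf v_i$ the conjugate momenta. After division by $\mu$, the symplectic form is $\sum\bm_i\,d\mathbf v_i\wedge d\mathbf q_i$ and the Hamiltonian is $F=F_{Kep}+\mu F_{pert}$, with
$$F_{Kep}=\sum_i\bm_i\Big(\frac{|\mathbf v_i|^2}{2}-\frac1{|\mathbf q_i|}\Big),\qquad
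F_{pert}=\frac\chi2\Big|\sum_i\bm_i\mathbf v_i\Big|^2-\sum_{i<j}\frac{\bm_i\bm_j}{|\mathbf q_i-\mathbf q_j|}.$$
Here $\chi=0$ if the central body is fixed and $\chi=1$ if it is free.

\subsection{Poincar\'e Coordinates and the Rotating Frame}
Let $a_i,e_i$ be the semi major axes and the eccentricities. We use the variables $\lambda_i$, $x_i=\sqrt{a_i}$,
$$\xi_i=\Big(x_i\big(1-\sqrt{1-e_i^2}\big)\Big)^{1/2}e^{\ii\varpi_i},$$
and the analogous complex Poincar\'e variables $\zeta_i$ for the inclinations and nodes. The planar problem is $\zeta=0$. With $M=\diag(\bm_i)$, the equations of motion are
$$\dot\lambda=M^{-1}\partial_xF,\quad \dot x=-M^{-1}\partial_\lambda F,\quad \dot\xi=-\ii M^{-1}\partial_{\bar\xi}F,\quad\dot\zeta=-\ii M^{-1}\partial_{\bar\zeta}F .$$
They are polynomial in $(\mu,\bm)$, and so make sense when some $\bm_i$ vanish. We treat the $\bm_i$ as independent variables.

The vertical component of the angular momentum is $C=\sum\bm_i(x_i-|\xi_i|^2-|\zeta_i|^2)$. The Hamiltonian $F+\nu C$ describes the motion in a frame rotating at the rate $-\nu$. In this frame the Keplerian mean motions are $N=(N_1,\dots,N_n)$ when $x$ equals
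$$x(\nu)=\big((N_i-\nu)^{-1/3}\big)_{1\le i\le n}.$$

From now on $N$ is as in Thm \ref{Theo:C}, with $n=k$ allowed. The \emph{Galilean case} is $n=k=3$, $N=(4,2,1)$. We write $\one=(1,\dots,1)$. For analytic functions, $O(u,v,\dots)$ denotes an element of the ideal generated by the real and imaginary parts of the components of $u,v,\dots$.

\section{The Critical and Secular Parts of the Perturbing Function}\label{Sec:pert}

Averages are taken over the closure of the flow $\lambda\mapsto\lambda+tN$. Let $f$ be the average of $F_{pert}$. The expansions used in this section are classical \cite[Chs.~6, 7]{MD}.

\subsection{The Critical Part}
By d'Alembert's rules, $f$ is even in $\zeta$, and depends only on $x$ when $\xi=\zeta=0$. Its terms linear in $(\xi,\bar\xi)$ come from the pairs with $N_i/N_j=(p+1)/p$. At first order in the eccentricities such a pair contributes
$$\frac{\bm_i\bm_j}{a_j}\Big\{\bar A\,e_i\cos\big((p+1)\lambda_j-p\lambda_i-\varpi_i\big)-\bar B\,e_j\cos\big((p+1)\lambda_j-p\lambda_i-\varpi_j\big)\Big\},$$
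where, in terms of the Laplace coefficients at $\alpha=a_i/a_j$,
$$\bar A=\tfrac12(2p+2+\alpha\partial_\alpha)b^{(p+1)}_{1/2},\qquad \bar B=\tfrac12(2p+1+\alpha\partial_\alpha)b^{(p)}_{1/2}-\chi\,\delta_{p1}\,\alpha^{-1/2}.$$
Both numbers are positive at the resonance. Indeed the Laplace coefficients have non-negative Taylor coefficients, and for $p=1$ the first term of $\bar B$ exceeds $2\alpha$, which equals $\alpha^{-1/2}$ at $\alpha=2^{-2/3}$.

For a simple chain only the $d=k-1$ consecutive pairs occur. Define the $d\times n$ matrix $P$ by $(P\lambda)_i=(p_i+1)\lambda_{i+1}-p_i\lambda_i$. Choose $\lambda^0$ with $(P\lambda^0)_i\equiv(i-1)\pi$ mod $2\pi$, taking $\lambda^0=(0,\pi,0)$ in the Galilean case. With $\theta=P(\lambda-\lambda^0)$, the linear part of $f$ at $x=x(0)$ reads
\begin{equation}\label{eq:f1}
2\re\sum_{i=1}^d(A\bar\xi)_i\,e^{\ii\theta_i}.
\end{equation}
The non-zero entries of the $d\times n$ matrix $A$ are $A_{ii}$ and $A_{i,i+1}$. They are constant multiples of $\bm_i\bm_{i+1}$, and those in the $j$-th column have the sign $(-1)^{j-1}$. We set
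$$X=\diag\big(3x_i(0)^{-4}\big),\quad Q=2PXM^{-1}P^{T},\quad G=AM^{-1}A^{T},\quad D=\diag(G\one),\quad\Gamma=D-G .$$
For positive masses, $Q$ and $G$ are positive definite and tridiagonal, with non-zero entries next to the diagonal. Moreover $G_{i,i+1}$ is a positive multiple of $\bm_i\bm_{i+1}\bm_{i+2}$, and
\begin{equation}\label{eq:Gamma}
\langle\Gamma\theta,\theta\rangle=\sum_{i<d}G_{i,i+1}(\theta_i-\theta_{i+1})^2 .
\end{equation}

\subsection{The Secular Part}
The terms of $f$ in $\xi_i\bar\xi_j$ and $\zeta_i\bar\zeta_j$ do not depend on $\lambda$. They give the Laplace--Lagrange equations $\dot\xi=\ii\mu\cA\xi$ and $\dot\zeta=-\ii\mu\cA'\zeta$, with
$$\cA_{ii}=\cA'_{ii}=\sum_{j\ne i}\frac{\bm_j\beta_{ij}}{x_i},\qquad
\cA_{ij}=-\frac{\bm_j\beta'_{ij}}{\sqrt{x_ix_j}},\qquad \cA'_{ij}=-\frac{\bm_j\beta_{ij}}{\sqrt{x_ix_j}}\quad(i\neq j).$$
The coefficients are symmetric in $i,j$, and for $\alpha=a_i/a_j<1$ they are
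$$\beta_{ij}=\frac{\alpha}{4a_j}b^{(1)}_{3/2}(\alpha),\qquad\beta'_{ij}=\frac{\alpha}{4a_j}b^{(2)}_{3/2}(\alpha).$$
We evaluate all of these at $x=x(\nu)$. The identity $\tr\cA=\tr\cA'$ is Herman's resonance \cite{AA}.

\begin{lem}\label{Lem:alg}
The functions $\beta_{ij}(\nu),\beta'_{ij}(\nu)$, $i<j$, are algebraically independent over $\C(\nu)$.
\end{lem}

\begin{proof}
We use a monodromy argument of a type which goes back to Kolchin \cite{Kol}. Let $\mathbf K,\mathbf E$ be the complete elliptic integrals with parameter $z=\alpha^2$. Then $\mathbf E=(1-z)(\mathbf K+2z\,d\mathbf K/dz)$, and
$$b^{(1)}_{3/2}=\frac{4\big((1+z)\mathbf E-(1-z)\mathbf K\big)}{\pi\alpha(1-z)^2},\qquad
b^{(2)}_{3/2}=\frac{4\big(2(1-z+z^2)\mathbf E-(1-z)(2-z)\mathbf K\big)}{\pi z(1-z)^2}.$$
These linear relations are invertible over $\C(\alpha)$. So it suffices to treat the values of $\mathbf K$ and $d\mathbf K/dz$ at $z_{ij}=(x_i/x_j)^4$, for the pairs with $N_i>N_j$.

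Let $\mathcal Y$ be the Riemann surface of the field $\C(\nu,x_1(\nu),\dots,x_n(\nu))$. Pull back to $\mathcal Y$, by each $z_{ij}$, the hypergeometric equation of $\mathbf K$. Let $\mathcal G\subset\prod SL_2(\C)$ be the Zariski closure of the joint monodromy group. The monodromy group of each pull-back has finite index in $SL_2(\Z)$, so $\mathcal G$ projects onto each factor.

The function $z_{ij}$ can take the values $0,1,\infty$ only over real or infinite $\nu$, and over the two points
$$\nu=\tfrac12(N_i+N_j)\pm\tfrac{\ii}2(N_i-N_j).$$
There $(x_i/x_j)^3=\mp\ii$, so $z_{ij}=1$ on a suitable sheet. Since these points determine the pair $\{i,j\}$, the local monodromy is a non-trivial unipotent element in one factor and the identity in all others. Hence $\mathcal G$ meets each factor in a non-central normal subgroup, and $\mathcal G=\prod SL_2(\C)$.

A polynomial relation over $\C(\mathcal Y)$ persists under $\mathcal G$. At a generic point of $\mathcal Y$ it therefore holds when the pairs $(\mathbf K,d\mathbf K/dz)$ are replaced by arbitrary non-zero vectors of $\C^2$. So it is trivial.
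\end{proof}

Let $\mathbb F$ be the algebraic closure of $\C(\nu,\beta_{ij},\beta'_{ij})$. By Lem \ref{Lem:alg}, the partial derivatives $\partial/\partial\beta_{ij}$ and $\partial/\partial\beta'_{ij}$ are well-defined derivations of $\mathbb F$ which annihilate the algebraic functions of $\nu$.

\begin{lem}\label{Lem:sec}
Fix positive masses. The eigenvalues $g_1,\dots,g_n$ of $\cA$ are distinct analytic germs at $\nu=0$, and so are the eigenvalues $0,g'_1,\dots,g'_{n-1}$ of $\cA'$. If $\sum c_jg_j+\sum c'_jg'_j$ is an affine function of $\nu$, with $c_j,c_j'\in\C$, then all the $c_j$ and $-c'_j$ are equal.
\end{lem}

\begin{proof}
Conjugate both matrices by $M^{1/2}$. They become real symmetric for real $\nu$, so their eigenvalues are analytic by Rellich's theorem. Their discriminants are non-zero polynomials in $\beta,\beta'$, as one sees by specializing to irreducible tridiagonal matrices. By Lem \ref{Lem:alg} the eigenvalues are distinct.

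Let $\Pi_j,\Pi'_j$ be the spectral projectors, which are symmetric, and put $\Pi=\sum c_j\Pi_j$. For any derivation, $\partial g_j=\tr(\Pi_j\,\partial\cA)$. Applying $\partial/\partial\beta'_{ij}$ to the relation gives $\Pi_{ij}=0$ for $i\ne j$. Thus $\Pi$ is diagonal. It commutes with $\cA$, whose entries are non-zero, so it is scalar and the $c_j$ are equal.

After subtracting a multiple of Herman's resonance we may assume $c_j=0$. Now
$$\cA'=\sum_{i<j}\bm_i\bm_j\beta_{ij}(w_i-w_j)(w_i-w_j)^T,$$
where $w_i$ is the $i$-th basis vector divided by $\sqrt{\bm_ix_i}$. Applying $\partial/\partial\beta_{ij}$ shows that the quadratic form of $\sum c'_j\Pi'_j$ vanishes at every $w_i-w_j$. By polarization it vanishes on the span of these vectors, which is the range of $\cA'$. Hence all $c'_j=0$.
\end{proof}

\subsection{Elimination of the Fast Angles}
The next statement is needed only when $n>k$. Give weight $1$ to $x-x(0)$ and weight $2$ to $\mu$.

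\begin{prop}\label{Prop:elim}
For every $q\ge1$ there is an analytic symplectic map $\phi_q=\mathrm{id}+O(\mu)$, commuting with rotations and with the reflection $\zeta\mapsto-\zeta$, such that
$$F\circ\phi_q=\bar F_q+\mu F_{rem},\qquad\bar F_q=F_{Kep}+\mu f+O(\mu^2),$$
where $\bar F_q$ equals its average and $F_{rem}$ has weight at least $q$. The difference $\bar F_{q+1}-\bar F_q$ has weight at least $q$. The domain in $(\lambda,\xi,\zeta)$ does not depend on $q$.
\end{prop}

\begin{proof}
Suppose that the part of the Hamiltonian with zero average is $\mu g$, with $g$ of weight at least $l$. By the Diophantine condition, $N\cdot\partial_\lambda S=g$ has a unique analytic solution with zero average, with an arbitrarily small loss of domain. The time-one map of $\pm\mu S$ replaces $\mu g$ by $\mu\sum(N_i-x_i^{-3})\partial_{\lambda_i}S$, which has zero average, and creates further terms divisible by $\mu^2$. A Poisson bracket lowers the weight by at most one, so each new term is $\mu$ times a term of weight at least $l+1$. The translations of the $\lambda_i$ commute with the rotations and the reflection, so $S$ is invariant under these. We conclude by induction on $l$.
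\end{proof}

\section{The Periodic Orbits and Their Normal Dynamics}\label{Sec:per}

\subsection{Continuation of the Orbits}
If $n=k$, let $V$ be the displacement under the time-$2\pi$ map of $F+\nu C$, divided by $2\pi$, with $N$ subtracted from its $\lambda$-component. Its zeros give periodic orbits in the rotating frame. If $n>k$, let $V$ be the vector field of $\bar F_q+\nu C-\langle MN,x\rangle$. Its zeros give invariant tori of $\bar F_q$. In both cases we have, in the plane,
\begin{equation}\label{eq:V}
\begin{aligned}
V^\lambda&=(x_i^{-3}+\nu-N_i)_i+O(\mu),\\
V^\xi&=\ii\nu\big(1+O(\nu)\big)\xi-\ii\mu M^{-1}\partial_{\bar\xi}f+\mu\,O\big(x-x(\nu),\mu,\nu\big),\\
V^x&=-\mu M^{-1}\partial_\lambda f+\mu\,O\big(x-x(\nu),\mu,\nu\xi\big),
\end{aligned}
\end{equation}
where the factor $1+O(\nu)$ depends on $\nu$ only. For $n=k$, this follows by integrating the perturbation along the unperturbed solution, which is $(\lambda+tN,e^{\ii\nu t}\xi)$ when $x=x(\nu)$.

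We substitute $\mu=\eps\nu$ and take $\eps,\nu$ as independent small parameters. The vector $\bm$ ranges over a compact set of positive vectors or, in the Galilean case, over the closed simplex $\bm_i\ge0$, $\sum\bm_i=1$.

\begin{prop}\label{Prop:exist}
For $(\eps,\nu)$ near $(0,0)$, uniformly in $\bm$, the map $V$ has a zero which is analytic in $(\eps,\nu,\bm)$ and satisfies
$$x=x(\nu)+O(\mu),\quad\lambda=\lambda^0+O(\eps,\nu),\quad\xi=\eps\big(M^{-1}A^T\one+O(\eps,\nu)\big),\quad\zeta=0 .$$
In the Galilean case $\lambda=\lambda^0$.
\end{prop}

\begin{proof}
The equation $V^\lambda=0$ gives $x=x(\nu)+O(\mu)$. Put $\xi=\eps Z$. Then $V^\xi/\mu$ is analytic, and by \eqref{eq:f1} its vanishing gives $Z=M^{-1}A^Te^{\ii\theta}+O(\eps,\nu)$. There remains
$$MV^x=-\mu\eps\big(\partial_\lambda\Psi+O(\eps,\nu)\big),\qquad\Psi=2\sum_{i<d}G_{i,i+1}\cos(\theta_i-\theta_{i+1}).$$
The function $\Psi$ is invariant under the subspace $\mathcal Z\subset\R^n$ spanned by $\one$, $N$ and the last $n-k$ basis vectors. For positive masses it has a non-degenerate maximum at $\lambda^0$ on $\lambda^0+\mathcal Z^\perp$.

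If $n>k$, the symmetries of $\bar F_q$ give $MV^x\in\mathcal Z^\perp$. If $n=k$, the initial and final points differ only in $x$. The conservation of $C$ and of $F+\nu C$ then shows that $MV^x$ is orthogonal to $\one$ and to an analytic vector $N'=N+O(\mu)$, namely the mean of $M^{-1}\partial_x(F+\nu C)$ over the segment joining the two points. In either case it suffices to annihilate the projection of $MV^x/(\mu\eps)$ on $\mathcal Z^\perp$. The implicit function theorem does this with $\lambda\in\lambda^0+\mathcal Z^\perp$.

In the Galilean case $MV^x=\mu\eps\,\sigma\cdot(\one\times N')$, with $\sigma$ an analytic scalar. No component of $\one\times N=(-1,3,-2)$ vanishes, so $\sigma$ is divisible by $\bm_1\bm_2\bm_3$. At $\eps=\nu=0$ the quotient is a non-zero constant times $\sin(\theta_1-\theta_2)$. Hence the implicit function theorem applies on the whole closed simplex. Finally, the reversing symmetry $(\lambda,\xi)\mapsto(2\lambda^0-\lambda,\bar\xi)$ preserves the zeros of $V$, so $\lambda=\lambda^0$ by uniqueness.
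\end{proof}

When the mass ratios are bounded, $\varpi_j$ stays close to $(j-1)\pi$ along these orbits in the rotating frame. So the two critical arguments of each pair stay close to $0$ and $\pi$ respectively. In the Galilean case this is De Sitter's stable configuration, the family $D_{-,-,+,+}$ of \cite{BZ}.

\subsection{Linear Stability}
At this zero, put $L=\frac1{2\pi}\log(I+2\pi\,dV)$ if $n=k$, and $L=dV$ if $n>k$. The matrix $L$ is Hamiltonian. It is analytic in $(\eps,\nu,\bm)$, because $dV$ is nilpotent at $\eps=\nu=0$. It is the direct sum of a planar block and of a vertical block, the latter being $\nu(\ii+O(\eps))$.

In the planar block we rescale the tangent vectors and introduce a new parameter:
$$\delta x=\eps\sqrt\nu\;\tilde x,\qquad\delta\xi=\eps(U+\ii Y),\qquad\varrho=\eps/\sqrt\nu=\mu\nu^{-3/2}.$$
We keep the names $\lambda$ and $\theta=P\lambda$ for the angular variations. By \eqref{eq:V}, $\partial_\lambda V^x=O(\mu\eps)$, and every other block of $dV$ except $\partial_xV^\lambda$ and $\partial_\xi V^\xi$ is $O(\mu)$. So after rescaling, the rows of $dV$ belonging to $(\lambda,\tilde x)$ are divisible by $\eps\sqrt\nu=\nu\varrho$, and those belonging to $(U,Y)$ are divisible by $\nu$. Taking the logarithm multiplies $dV$ on the right by $I+O(\sqrt\nu)$. The planar block of $L$ therefore becomes
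\begin{equation}\label{eq:L}
\nu\begin{pmatrix}\varrho I_{2n}&0\\0&I_{2n}\end{pmatrix}R(\eps,\sqrt\nu,\bm),\qquad R\ \text{analytic}.
\end{equation}
Dropping the factor $\nu$ and replacing $R$ by $R(0,0,\bm)$, which is read off from \eqref{eq:f1} and \eqref{eq:V}, we obtain the \emph{approximating system}
\begin{equation}\label{eq:model}
\dot\lambda=-\varrho X\tilde x,\quad\dot{\tilde x}=2\varrho M^{-1}P^T(D\theta-AY),\quad\dot U=-Y+M^{-1}A^T\theta,\quad\dot Y=U .
\end{equation}

By symmetry, our zero lies on an isotropic torus of zeros of $V$, of dimension $n'=n-k+2$. For $n=k$ this torus is generated by the flow and the rotations. Its tangent space $\mathcal K$ lies in $\ker L$.

\begin{prop}\label{Prop:stab}
For positive masses and small $\eps,\nu>0$, uniformly in $\bm$, the quadratic Hamiltonian of $L$ is negative semi-definite with kernel $\mathcal K$.
\end{prop}

\begin{proof}
Write $|u|_M^2=\langle Mu,u\rangle$. Let $S$ be the planar quadratic Hamiltonian in the rescaled variables, divided by $\eps^2\nu$. By \eqref{eq:L} it is analytic in $(\eps,\sqrt\nu)$, and by \eqref{eq:model} its value at the origin is
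$$S_0=-\tfrac12\langle MX\tilde x,\tilde x\rangle-|U|_M^2-|Y-M^{-1}A^T\theta|_M^2-\langle\Gamma\theta,\theta\rangle .$$
This form is negative semi-definite, with a kernel of dimension $n'$. The kernel of $S$ contains $\mathcal K$, which has the same dimension. The vertical Hamiltonian is $-\nu|\zeta|_M^2$ up to a relative error $O(\eps)$. This proves the assertion when the mass ratios are bounded.

Now let $\bm$ range over the whole simplex in the Galilean case. The rows of the matrix of $S$ belonging to the satellite $i$ are divisible by $\bm_i$. By symmetry, an entry of $S-S_0$ linking the satellites $i$ and $j$ is at most $\mathrm{Cst}\,(\eps+\sqrt\nu)\sqrt{\bm_i\bm_j}$. So $S$ is negative definite on $\{\lambda=0\}$, uniformly in $\bm$. The same argument applies to the vertical block.

The Schur complement of $S$ on the $\lambda$-space is symmetric, and equals $M$ times an analytic matrix. It annihilates the $\lambda$-components $\one$ and $N+O(\mu)$ of the two vectors spanning $\mathcal K$. Hence it equals $\sigma'\kappa\kappa^T$, with $\kappa=(-1,3,-2)+O(\mu)$ and $\sigma'$ divisible by $\bm_1\bm_2\bm_3$. At the origin $\sigma'=-G_{12}$, by \eqref{eq:Gamma}. Thus $\sigma'=-G_{12}\big(1+O(\eps,\sqrt\nu)\big)<0$.
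\end{proof}

Consequently, the linear system obtained by symplectic reduction along $\mathcal K$ has a definite Hamiltonian. For $n=k$ this proves that the periodic orbits are linearly stable, in space as well as in the plane.

\section{Linear Independence of the Frequencies}\label{Sec:freq}

\subsection{A Function Detecting Degeneracy}
The horizontal part of the angular momentum turns at the rate $\nu$ in the rotating frame. The characteristic polynomial of $L$ is therefore
$$z^{2n'}(z^2+\nu^2)\prod_{j=1}^r(z^2+\omega_j^2),\qquad r=2n+k-3 .$$
The $\omega_j$ are the normal frequencies on the manifold of vertical angular momentum.

Let $\cD=\nu\partial_\nu-\eps\partial_\eps$, which is $\nu\,d/d\nu$ at fixed $\mu$. Let $\mathrm{Wr}$ be the Wronskian of $1,\nu,\omega_1,\dots,\omega_r$ with respect to $\cD$. Let $q_0$ be an integer which serves in Prop \ref{Prop:KAM} below for $\iota=r+1$ and at most $3n-1$ degrees of freedom. For a fixed large integer $a$, put
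$$W=\Big(\prod_j\omega_j^2\prod_{i<j}(\omega_i^2-\omega_j^2)^2\Big)^{a}\;\mathrm{Wr}^2\prod_{l\in\Z^r,\ 0<|l|\le q_0+1}\langle l,\omega\rangle .$$
This expression is invariant under permutations and changes of sign of the $\omega_j$. Its first factor clears the denominators which arise in differentiating roots. So $W$ is a polynomial in $\nu$, the coefficients of $\prod(z^2+\omega_j^2)$ and their $\cD$-derivatives. In particular it is analytic in $(\eps,\nu,\bm)$.

When $n>k$ this function depends on $q$, and we call it $W_q$. The equations solved in Prop \ref{Prop:exist} do not depend on $q$ at $\nu=0$, and each of their Taylor coefficients in $\nu$ is independent of $q$ for large $q$. In this case $L$ and $W$ will denote the limits as $q\to\infty$. These are formal series in $\nu$, with coefficients holomorphic in $(\eps,\bm)$ on a fixed domain.

\begin{prop}\label{Prop:key}
Let $(\mu(s),\bm(s))$ be a formal arc with complex coefficients, with $\mu(0)=0$ and $\mu\not\equiv0$. Assume that either
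\begin{itemize}
\item[(a)] $\bm(0)$ is real and positive; or
\item[(b)] we are in the Galilean case, $\bm(0)$ lies on the boundary of the simplex, and the arc is real analytic with $\mu(s),\bm_i(s)>0$ for small $s>0$.
\end{itemize}
Then $W(\mu(s)/\nu,\nu,\bm(s))$ is a non-zero element of $\C((\nu))[[s]]$.
\end{prop}

We may replace $s$ by $s^2$. We shall see that the $\omega_j$ then lie in the field $\C((\sqrt\nu))((s))$, whose constants for $\nu\,d/d\nu$ form the field $\C((s))$. By the Wronskian criterion, it suffices to prove that
\begin{equation}\label{eq:indep}
1,\ \nu,\ \omega_1,\dots,\omega_r\quad\text{are linearly independent over }\C((s)).
\end{equation}

\subsection{Frequencies of the Approximating System}
Fix positive masses and put $\eta=\varrho^2$. From \eqref{eq:model} we get
\begin{equation}\label{eq:second}
\ddot\theta=-\eta Q(D\theta-AY),\qquad\ddot Y=-Y+M^{-1}A^T\theta .
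\end{equation}
The squared frequencies $t$ of the variables $(\theta,AY)$ are the eigenvalues of
$$\begin{pmatrix}\eta Q&0\\0&G\end{pmatrix}\begin{pmatrix}D&-I\\-I&G^{-1}\end{pmatrix}.$$
They are real for $\eta>0$. One of them is $0$, and the other $2d-1$ are the roots of the monic polynomial
$$\Delta(t,\eta)=t^{-1}\det\big(t(t-1)I+\eta Q(\Gamma-tD)\big).$$
Since $\ker\Gamma=\R\one$, the adjugate of $\Gamma$ is a positive multiple of $\one\one^T$. Hence, with non-zero constants,
\begin{equation}\label{eq:Delta}
\Delta(1,\eta)=\mathrm{Cst}\;\eta^d,\qquad\Delta(0,\eta)=\mathrm{Cst}\;\eta^{d-1}(\eta+\eta_*),\qquad\eta_*=\frac{\langle Q^{-1}\one,\one\rangle}{\langle D\one,\one\rangle}>0 .
\end{equation}

As $\eta\to0^+$ there are $d-1$ \emph{slow} roots $t\sim\tau_j\eta$, where $\tau_j$ are the non-zero eigenvalues of $Q\Gamma$. There are also $d$ \emph{fast} roots, for which $(t-1)/\eta$ tends to an eigenvalue of $QG$. By \eqref{eq:Delta}, for all $\eta>0$ the slow roots stay in $(0,1)$ and the fast roots in $(1,\infty)$.

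As $\eta\to\infty$, the slow roots therefore tend to the non-zero eigenvalues of $D^{-1}\Gamma$, while for the fast roots $t/\eta$ tends to the eigenvalues of $QD$. Both matrices have simple spectrum, being similar to irreducible symmetric tridiagonal matrices. So the roots are distinct, and single-valued near $\eta=\infty$.

The $\tau_j$ are distinct too. If $E$ is the matrix of $\theta\mapsto(\theta_i-\theta_{i+1})_i$, they are the eigenvalues of $2\diag(G_{i,i+1})\,EP\,XM^{-1}(EP)^T$. Alternating the signs of rows and columns turns $E$ and $P$ into non-negative bidiagonal matrices. The product becomes totally non-negative and invertible, with positive entries next to the diagonal. Such a matrix has simple positive eigenvalues \cite[Ch.~II]{GK}.

\begin{lem}\label{Lem:curve}
For all positive masses, the square roots of the $2d-1$ roots $t_j(\eta)$ of $\Delta$ are linearly independent over $\C$.
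\end{lem}

\begin{proof}
Let $\Phi(t,\eta)$ be a monic irreducible factor of $\Delta$, with $d_s$ slow and $d_f$ fast roots. Up to sign, $\Phi(0,\eta)$ is the product of these roots. So it has order $d_s$ at $\eta=0$ and degree $d_f$. By \eqref{eq:Delta} there is exactly one factor, which we call exceptional, with $d_f=d_s+1$. Every other factor has $d_f=d_s$, and its roots vanish nowhere over $\C\setminus\{0\}$. In particular each factor has a fast root.

Suppose that $\sum_{j\in\mathcal S}c_j\sqrt{t_j}=0$ is a relation of minimal support between the germs at a large positive $\eta$. Analytic continuation along a loop carries it to another relation of minimal support. A loop around $\infty$ changes the sign of $\sqrt{t_j}$ exactly for the fast roots. By minimality, every image of $\mathcal S$ under the monodromy group consists of roots of a single type, slow or fast.

Call two roots equivalent if every element of the monodromy group sends them to roots of the same type. Thus $\mathcal S$ lies in one class. The group is transitive on the roots of the exceptional factor. So the classes of the induced equivalence relation on these roots have a common size, which divides both $d_s$ and $d_s+1$. Hence $\mathcal S$ contains at most one root of the exceptional factor.

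We claim that $t_i/t_j$ is constant for some $i\ne j$ in $\mathcal S$. This is clear if $\mathcal S$ has two elements. Otherwise $\mathcal S$ contains two roots $t_i,t_j$ of non-exceptional factors. No branch of $t_i/t_j$ has a pole over $\C\setminus\{0\}$. No branch has a pole over $0$ or $\infty$ either, because roots of the same type have the same order there. This proves the claim.

Continue $t_i$ to a fast root. Then $t_j$ becomes fast as well, and both tend to $1$ as $\eta\to0^+$. So $t_i=t_j$, which is impossible since the roots are distinct.
\end{proof}

\subsection{Masses of Comparable Size}
\begin{proof}[Proof of Prop \ref{Prop:key} in case (a)]
After the substitution $\eps=\mu/\nu$, the matrix $L$ is a power series in $(\mu,\bm-\bm(0))$ over $\C((\nu))$. At $\mu=0$ its eigenvalues are $0$ and $\pm\ii\nu$, and it splits into three corresponding blocks.

\emph{1. The secular frequencies.} At first order in $\mu$, the block at $\ii\nu$ is obtained by averaging the complex-linear part of the variational equations for $(\xi,\zeta)$ along the circular motion. So it is $\ii\nu+\ii\mu\diag(\cA,-\cA')+O(\mu^2)$. By Lem \ref{Lem:sec} and Hensel's lemma, applied to its planar and vertical parts, it provides $2n-1$ normal frequencies
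\begin{equation}\label{eq:gam}
\nu+\mu\gamma_j\quad(1\le j\le n),\qquad\nu-\mu\gamma'_j\quad(1\le j\le n-1).
\end{equation}
Here $\gamma_j,\gamma'_j$ are power series in $(\mu,\bm-\bm(0))$ over $\C((\nu))$, with constant terms $g_j,g'_j$. By Herman's resonance, $\sum\gamma_j-\sum\gamma'_j$ is divisible by $\mu$. Let $h(\nu)$ be the constant term of the quotient. It is the coefficient of $\mu^2$ in the sum of the frequencies \eqref{eq:gam} at $\bm=\bm(0)$.

By \eqref{eq:L}, this sum is $\nu$ times a power series in $(\varrho,\eps,\sqrt\nu)$, to which the vertical block contributes no term containing $\varrho$. The coefficient of $\mu^2$ comes from
$$\nu\varrho^2=\mu^2\nu^{-2},\qquad\nu\varrho\eps=\mu^2\nu^{-3/2},\qquad\nu\eps^2=\mu^2\nu^{-1},$$
each multiplied by a power series in $\sqrt\nu$. Its term in $\nu^{-2}$ is thus given by the approximating system. In \eqref{eq:second}, the oscillations with frequency near $1$ satisfy $\theta=-\eta QAY+O(\eta^2)$, and hence $\ddot Y=-\big(I+\eta M^{-1}A^TQA+O(\eta^2)\big)Y$. Taking the trace of the square root, we find
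\begin{equation}\label{eq:h}
h=\frac{\kappa_1+\dots+\kappa_n}{\nu^2}+O(\nu^{-1}),\qquad\kappa_j=\tfrac12(M^{-1}A^TQA)_{jj}=\sum_i\frac{X_{ii}\,(P^TA)_{ij}^2}{\bm_i\bm_j}.
\end{equation}
Since $\sum\kappa_j=\frac12\tr(QG)>0$, the function $h$ has a pole, whereas the $g_j,g'_j$ are regular. By Lem \ref{Lem:sec}, the functions $1,\nu,h,g_2,\dots,g_n,g'_1,\dots,g'_{n-1}$ are linearly independent over $\C$. They are the values at $s=0$ of $\C((s))$-linear combinations of $1$, $\nu$ and the frequencies \eqref{eq:gam}. So these $2n+1$ elements are linearly independent over $\C((s))$.

\emph{2. The frequencies of the Laplace angles.} Regard $\varrho,\eps,\sqrt\nu$ as independent variables in \eqref{eq:L}, and write $R$ in blocks $R_{ij}$ of size $2n$. The block of \eqref{eq:L} at the eigenvalue $0$ is
$$\nu\varrho\big(R_{11}-R_{12}R_{22}^{-1}R_{21}+O(\varrho)\big).$$
At the origin the bracket is the system $\dot\lambda=-X\tilde x$, $\dot{\tilde x}=2M^{-1}P^T\Gamma P\lambda$. Its non-zero eigenvalues $\pm\ii\sqrt{\tau_j}$ are simple. Hence the remaining $k-2$ normal frequencies are
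$$\ell_j=\mu\nu^{-1/2}\psi_j(\varrho,\eps,\sqrt\nu,s),$$
where $\psi_j$ is a power series with constant term $\sqrt{\tau_j}$, and $\varrho\,\psi_j(\varrho,0,0,0)$ is the square root of the $j$-th slow root at $\eta=\varrho^2$.

A monomial $\varrho^a\eps^b\nu^{c/2}$ becomes $\mu^{a+b}\nu^{-(3a+2b-c)/2}$. If $3a+2b-c=3l$, then $a+b=l+(b+c)/3$. So for each integer $l\ge0$, the coefficient of $\nu^{-3l/2}$ in $\psi_j$ is $\mu^l(\psi_{jl}+O(s))$, where $\psi_{jl}$ is the coefficient of $\varrho^l$ in $\psi_j(\varrho,0,0,0)$. Consider a relation $\sum c_j(s)\ell_j=0$, normalized so that the $c_j$ are power series not all vanishing at $0$. It gives $\sum c_j(0)\psi_{jl}=0$ for all $l$, contrary to Lem \ref{Lem:curve}. Thus the $\ell_j$ are linearly independent.

\emph{3. Conclusion.} The automorphism $\sqrt\nu\mapsto-\sqrt\nu$ fixes $L$, and so permutes its eigenvalues. It fixes the frequencies \eqref{eq:gam}. It sends $\ell_j$ to $-\ell_j$, since the leading terms $\mu\nu^{-1/2}\sqrt{\tau_j}$ are distinct. A linear relation therefore splits into an even and an odd part, which are trivial by Steps 1 and 2. This proves \eqref{eq:indep}.
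\end{proof}

\subsection{Three Satellites with Arbitrary Mass Ratios}
Consider case (b). Let $\bm_j$ be a mass which vanishes to the highest order along the arc. Call the other two indices $i$ and $l$, with $\bm_i(0)>0$. The point $\bm(0)$ lies on an \emph{edge} if $\bm_l(0)>0$, and is a \emph{vertex} otherwise.

A massless satellite does not act on the others. So at $\bm(0)$ the matrices $L,\cA,\cA'$ are block triangular, and the satellite $j$ contributes the eigenvalue $\cA_{jj}$ to both $\cA$ and $\cA'$. By Lems \ref{Lem:alg} and \ref{Lem:sec}, the eigenvalues of $\cA$ are still distinct and analytic, and so are those of $\cA'$. Thus \eqref{eq:gam} and the definition of $h$ remain valid. We write $\gamma_j,\gamma'_j$ for the two series with constant term $\cA_{jj}$. They coincide when $\mu=\bm_j=0$, so that
\begin{equation}\label{eq:hj}
\gamma_j-\gamma'_j=\mu\,(h_j+\cdots)+\bm_j\,(y_j+\cdots),
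\end{equation}
where $h_j,y_j\in\C((\nu))$ and the dots vanish at $(0,\bm(0))$. The function $y_j$ is a derivative of Laplace--Lagrange eigenvalues, and lies in $\mathbb F$. To separate $h$ from $h_j$ we use other resonances met by the curve $x(\nu)$.

\begin{lem}\label{Lem:poles}
No non-trivial linear combination of $h$ and $h_j$ over $\C$ lies in $\mathbb F$.
\end{lem}

\begin{proof}
Fix $\bm=\bm(0)$ and $\lambda=\lambda^0$. For $\nu\notin\Z$ near the half-line $(-\infty,0]$, the equations $V^\lambda=V^\xi=0$ determine $(x,\xi)$ near $(x(\nu),0)$, analytically in $\nu$ and in small $\mu$. For $2\nu\notin\Z$, the eigenvalues of $I+2\pi\,dV$ near $e^{2\pi\ii\nu}$ are separated from the others. Take the coefficient of $\mu^2$ in the logarithm of their product, divided by $2\pi\ii$. This continues $h$ holomorphically to a neighborhood of the half-line with $\frac12\Z$ removed. Using only the diagonal block of the satellite $j$, we continue $h_j$ in the same way.

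Let $\nu_*$ be a negative integer. The flow of $C$ has period $2\pi$, so $V$ is unchanged when $(N,\nu)$ is replaced by $(N-\nu_*\one,\nu-\nu_*)$. Formulas \eqref{eq:f1} and \eqref{eq:V} hold for the new frequency vector, if $P$ and $A$ are given one row for each pair in first-order resonance. The matrix $A$ is real because $\lambda^0\in\pi\Z^3$. The derivation of \eqref{eq:L}, \eqref{eq:model} and \eqref{eq:h} used neither the simplicity of the chain nor the equation $V^x=0$. Hence the coefficients of $(\nu-\nu_*)^{-2}$ in $h_j$ and in $h-h_j$ are $\kappa_j$ and $\kappa_i+\kappa_l$, calculated with the new $P$ and $A$. By \eqref{eq:h},
$$\kappa_a=\Big(\sum_bc_{ab}\bm_b\Big)^2+\bm_a\sum_bc'_{ab}\bm_b,\qquad c_{ab}\ne0,\quad c'_{ab}>0,$$
where $b$ runs over the satellites in first-order resonance with $a$. So $\kappa_a=0$ if $a$ has no massive partner, and $\kappa_a>0$ if it has exactly one.

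The pairs in first-order resonance for the vector $(4,2,1)-\nu_*\one$ include the following three cases:
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Class&$-\nu_*$ mod $6$&Pairs\\ \hline
I&$1$&$(2,3)$\\
II&$0$&$(1,2),\ (2,3)$\\
III&$5$&$(1,3),\ (2,3)$\\ \hline
\end{tabular}
\end{center}
\begin{itemize}
\item Let $j=1$. On class I, $h-h_j$ has double poles and $h_j$ does not. The function $h_j$ has double poles on class II if $\bm_2>0$, and on class III if $\bm_3>0$.
\item Let $j=2$. On class I if $\bm_3>0$, and on class II if $\bm_3=0$, the function $h_j$ has double poles and $h-h_j$ does not. On class III, $h-h_j$ has double poles.
\item For $j=3$, exchange the indices $2,3$ and the classes II, III in the previous case.
\end{itemize}
Thus every non-trivial combination of $h$ and $h_j$ has poles at infinitely many negative integers.

If such a combination were in $\mathbb F$, it would satisfy a polynomial equation over $\C[\nu,\beta,\beta']$. The leading coefficient of this equation would vanish at all these poles. But as $\nu\to-\infty$ all the $z_{ij}$ tend to $1$. By the expansions of $\mathbf K$ and $\mathbf E$ at $z=1$, this coefficient is then a non-zero polynomial in $\log|\nu|$ whose coefficients are convergent Laurent series in $|\nu|^{-1/3}$. It has no zeros for large $|\nu|$, a contradiction.
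\end{proof}

\begin{proof}[Proof of Prop \ref{Prop:key} in case (b)]
\emph{1. The secular frequencies.} We exhibit five $\C((s))$-linear combinations of the five series $\gamma,\gamma'$ whose values at $s=0$ are independent modulo affine functions of $\nu$. The first value is $h$. The second comes from dividing \eqref{eq:hj} by $\mu+\bm_j$, and is $bh_j+(1-b)y_j$ for some $b\in[0,1]$.

Let $\hat\cA,\hat M$ be the submatrices of $\cA,M$ with indices $i,l$, and let $v=\big(\beta'_{aj}/\sqrt{x_ax_j}\big)_{a=i,l}$. Perturbation of the simple eigenvalue $\cA_{jj}$ gives
$$\partial g_j/\partial\bm_j=v^T\hat M(\cA_{jj}-\hat\cA)^{-1}v .$$
The inclination eigenvalues do not involve $\beta'$. We now distinguish the two positions of $\bm(0)$.

On an edge, the last expression is a non-degenerate quadratic form in $v$, so $\partial y_j/\partial\beta'_{ij}\ne0$. We take $g_i,g_l,g_j$ as the remaining three values. None of them involves $\beta'_{ij}$, and only $g_j$ involves $\beta_{ij}$. Moreover $g_i,g_l$ are independent modulo affine functions, by Lem \ref{Lem:sec} for two satellites.

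At a vertex, $\bm_i(0)=1$ and the eigenvalues of $\cA$ are $g_i=0$, $g_j=\beta_{ij}/x_j$ and $g_l=\beta_{il}/x_l$. Define
$$y_a=\frac{\beta_{ia}'^{\,2}-\beta_{ia}^2}{x_i\beta_{ia}},\qquad a=j,l .$$
First-order perturbation shows that this agrees with \eqref{eq:hj} for $a=j$, and that $\partial g_i/\partial\bm_a=-y_a$. When $\bm_j=\bm_l=0$, the satellite $i$ moves in a Kepler problem, whose pericentre does not precess. So $\gamma_i$ vanishes there for all $\mu$. Hence the value of $\gamma_i/\bm_l$ at $s=0$ is $-y_l-b'y_j$, where $b'=\lim\bm_j/\bm_l$ is finite. We take this function, $g_j$ and $g_l$ as the remaining three values.

In both cases these three values and $y_j$ lie in $\mathbb F$, and they are independent modulo affine functions by Lem \ref{Lem:alg}. In a relation between the five values, Lem \ref{Lem:poles} forces the coefficients of $h$ and $h_j$ to vanish. The relation is then trivial.

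\emph{2. The frequency of the Laplace angle.} The block of $L$ at $0$ has the eigenvalues $\pm\ii\ell$ and four zeros. Taking the trace of its square gives $\ell^2=\mu^2\nu^{-1}\tau$, where $\tau$ is a power series in $(\mu,\bm-\bm(0))$ over $\C((\nu))$. By Step 2 of case (a), at $\mu=0$ the series $\tau$ is regular in $\nu$. Its value at $\mu=\nu=0$ is $\tr(Q\Gamma)$, which is a combination of $\bm_1\bm_2$, $\bm_1\bm_3$, $\bm_2\bm_3$ with positive coefficients. On an edge this value is positive.

At a vertex we first show that $\tau=0$ when $\bm_j=\bm_l=0$. For these masses the vector $V^x=\mu\eps\sigma M^{-1}(\one\times N')$ in the proof of Prop \ref{Prop:exist} vanishes for all $\lambda$, since $\bm_1\bm_2\bm_3$ divides $\sigma$. Varying one $\lambda_a$ at a time, we see that each of the three diagonal blocks of the triangular matrix $L$ is singular. These blocks are Hamiltonian, so $0$ has multiplicity six, and $\ell=0$. It follows that $\tau=\bm_j\tau^{(j)}+\bm_l\tau^{(l)}$, where the values of $\tau^{(j)},\tau^{(l)}$ at $s=0$ are regular in $\nu$ and positive at $\nu=0$.

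The masses are positive along the arc, so no cancellation occurs. In both cases the leading coefficient of $\tau$ in $s$ is a power series in $\nu$ with positive constant term. Therefore $\ell$ is a non-zero element of $\nu^{-1/2}\C((\nu))[[s]]$. It is odd in $\sqrt\nu$, and \eqref{eq:indep} follows as in case (a).
\end{proof}

\section{KAM Theorem}\label{Sec:KAM}

\subsection{The Non-degenerate Case}
We use the classical theorem with smooth dependence on the actions \cite{Pos}, in the following form, which is a special case of Popov's \cite[Thm 1.1]{Pop}.

\begin{theo}\label{Theo:KAM}
Let $H^0$ be real analytic near a closed cube $\mathcal B\subset\R^m$, with $\nabla H^0$ a diffeomorphism, and let $\bar\tau>m-1$. Let $H-H^0$ be real analytic and bounded by $\vartheta$ on a fixed complex neighborhood of $\T^m\times\mathcal B$. If $\bar\gamma$ and $\vartheta/\bar\gamma^2$ are small enough, there is a smooth map $\Phi$ on $\T^m\times\operatorname{int}\mathcal B$ such that
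\begin{itemize}
\item $\|\Phi-\mathrm{id}\|_{C^l}\le\mathrm{Cst}_l\,\bar\gamma^{-l-1}\sqrt\vartheta$ for every $l$;
\item if $\omega=\nabla H^0(y)$ is at distance at least $\bar\gamma$ from the boundary of $\nabla H^0(\mathcal B)$, and $|\langle l,\omega\rangle|\ge\bar\gamma|l|^{-\bar\tau}$ for all $l\in\Z^m\setminus\{0\}$, then $\Phi(\cdot,y)$ parametrizes a KAM torus of $H$ with frequency $\omega$.
\end{itemize}
The constants depend on $H^0$ only through analytic bounds for $H^0$ and its Legendre transform.
\end{theo}

\subsection{Tori near a Normally Elliptic Torus}
Consider a system with $m$ degrees of freedom, in Darboux coordinates consisting of action-angle pairs $(J_i,\varphi_i)$ and Cartesian pairs $(u_j,v_j)$. Put $I_j=(u_j^2+v_j^2)/2$. The next statement is a quantitative form of R\"ussmann's theorem. We reduce it to Thm \ref{Theo:KAM} by adding auxiliary variables, an idea due to Herman; see Sevryuk \cite{Sev}.

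\begin{prop}\label{Prop:KAM}
Given $m$ and $\iota\ge1$, every large enough integer $q_0$ has the following property. Fix $0<\sigma<1$ and let $\delta$ be small enough. Let $H=H^0(J,I)+H^1$ be real analytic, and suppose that
\begin{itemize}
\item $H^0$ is a polynomial of degree at most $q_0$, with coefficients bounded by $\delta^{-1/3}$;
\item $\max_{|\alpha|\le\iota}|\langle c,\partial^\alpha\nabla H^0(0)\rangle|\ge\delta^{1/3}$ for every unit vector $c\in\R^m$;
\item $|H^1|\le\delta^{q_0}$ on the complex domain $|J_i|,|u_j|,|v_j|<4\delta$, $|\operatorname{Im}\varphi_i|<\sigma$.
\end{itemize}
Then KAM tori of $H$ fill the set $\{|J_i|<\delta,\ I_j<\delta^2\}$ up to a proportion $O(\delta)$.
\end{prop}

\begin{proof}
Discard the points where some $I_j<\delta^4$, and pass to action-angle variables. Up to a proportion $O(\delta^2)$, the domain of the actions is tiled by cubes $(J,I)=(J^0,I^0)+\delta^5y$, $y\in[-1,1]^m$. On such a cube, after a change of the time unit, the Hamiltonian is
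$$\delta^{-4}\big(H-H^0(J^0,I^0)\big)=\tilde H^0(y)+\tilde H^1 .$$
On a fixed complex domain, $\tilde H^0=O(\delta^{2/3})$ and $|\tilde H^1|\le\delta^{q_0-4}$. Add $m$ actions $B_j$ with their conjugate angles, and consider
$$\hat H=\tilde H^0(y)+\sum_jB_je^{y_j}+\tilde H^1,\qquad(y,B)\in[-2,2]^{2m}.$$
The frequency map $\hat\omega(y,B)=\big(\nabla\tilde H^0(y)+(B_je^{y_j})_j,\,(e^{y_j})_j\big)$ is a diffeomorphism, with bounds independent of $\delta$. Apply Thm \ref{Theo:KAM} with $\bar\gamma=\delta^{6\iota+5}$ and $\bar\tau=2m(\iota+1)$. For large $q_0$ we get $\|\Phi-\mathrm{id}\|_{C^{\iota+1}}\le\delta^{5\iota+5}$.

By the implicit function theorem, the $B$-component of $\Phi(0,y,B)$ vanishes on a graph $B=b(y)$, with $\|b\|_{C^{\iota+1}}=O(\delta^{5\iota+5})$. Suppose that $\hat\omega(y,b(y))$ satisfies the Diophantine condition. Since $B$ is conserved, the corresponding torus lies in $\{B=0\}$. Being Lagrangian, it is invariant under the translations of the auxiliary angles. Its quotient is a KAM torus of $H$. These tori are parametrized by a map which is $O(\delta)$-close to the identity in $C^1$. So it remains to bound the measure of the excluded values of $y$.

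Let $(c,c')\in\R^{2m}$ be a unit vector, and put $g(y)=\langle(c,c'),\hat\omega(y,b(y))\rangle$. Note that $\partial^\alpha\nabla\tilde H^0=\delta^{1+5|\alpha|}\partial^\alpha\nabla H^0$, and that $\partial^\alpha\nabla H^0$ differs from its value at $0$ by $O(\delta^{2/3})$.
\begin{itemize}
\item If $|c'|\ge\delta^{5\iota+3}$, choose $j$ with $|c'_j|$ maximal. Then $\partial_{y_j}^{\iota+1}g=c'_je^{y_j}+O(\delta^{5\iota+5})$.
\item If $|c'|<\delta^{5\iota+3}$, the second hypothesis gives a derivative of $g$ of order at most $\iota$, in a fixed direction, which is at least $\delta^{5\iota+2}$ in modulus on the cube.
\end{itemize}
In both cases a directional derivative of order at most $\iota+1$ is at least $\delta^{5\iota+4}$ in modulus on the whole cube.

We now use the standard sublevel estimate (cf.\ Pyartli \cite{Pya}): if $|g^{(a)}|\ge\beta$ on an interval, with $a\ge1$, then $\{|g|\le\vartheta\}$ has measure at most $\mathrm{Cst}_a(\vartheta/\beta)^{1/a}$. With Fubini's theorem, it bounds the excluded measure by
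$$\mathrm{Cst}\sum_{l\in\Z^{2m}\setminus\{0\}}\big(\bar\gamma\,\delta^{-5\iota-4}|l|^{-\bar\tau-1}\big)^{1/(\iota+1)}=O(\delta).$$
This completes the proof.
\end{proof}

\section{Invariant KAM Tori around the Periodic Orbits}\label{Sec:tori}

\begin{proof}[Proof of Thms \ref{Theo:A} and \ref{Theo:B}]
Here $n=k$. Existence and linear stability were proved in Section \ref{Sec:per}. We choose $\eps_0$ so small that $W$ is analytic for $|\eps|,|\nu|\le2\eps_0$, and that $(q_0+1)|\omega_j|<1$ on the range \eqref{eq:range}.

Consider the set of $(\mu,\bm)$, with $\mu$ small, such that $W(\mu/\nu,\nu,\bm)=0$ for all $\nu\in[\eps_0/2,\eps_0]$. It is an analytic set, being the common zero set of a family of functions holomorphic on a fixed domain. Suppose that it contains positive masses allowed by the theorem with $\mu$ arbitrarily small. By compactness and the curve selection lemma, it then contains a real analytic arc with $\mu(0)=0$ and with positive masses for $s>0$. This contradicts Prop \ref{Prop:key}. So there is $\mu_0>0$ such that, for all allowed masses with $\mu\le\mu_0$, the function $W$ has only finitely many zeros on the compact arc \eqref{eq:range}.

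Fix such masses and an orbit with $W\ne0$. The differences $N_i-N_{i+1}$ have no common divisor, so $2\pi$ is the minimal period of the orbit in the system reduced by rotations. Its non-trivial multipliers are $e^{\pm2\pi\ii\omega_j}$, and $\langle l,\omega\rangle\notin\Z$ for $0<|l|\le q_0+1$. We put the reduced system in Birkhoff normal form near this periodic orbit \cite[Ch.~8]{AKN}, with $C$ as a parameter, and then restore the angle conjugate to $C$. This gives analytic Darboux coordinates near the $2$-torus in which
$$F=H^0(J_1,J_2,I)+O\big((|J|+|u|+|v|)^{q_0+1}\big),$$
with $H^0$ a polynomial of degree at most $q_0$.

The neighboring orbits of the family form an analytic curve $J=J(\nu)$, $I=0$. Along this curve, up to a fixed invertible linear map, $\nabla H^0$ agrees with $(1,\nu,\omega_1,\dots,\omega_r)$ to order $q_0-1\ge r+1$. Since $\mathrm{Wr}\ne0$, the chain rule shows that the vectors $\partial^\alpha\nabla H^0(0)$ with $|\alpha|\le r+1$ span $\R^{r+2}$. In the plane we omit the vertical frequencies, and the corresponding vectors still span the smaller frequency space.

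The hypotheses of Prop \ref{Prop:KAM} thus hold for all small $\delta$. The sets in its conclusion are comparable to the $\delta$-neighborhoods of the $2$-torus. Hence the orbit is KAM stable.
\end{proof}

\section{Extension to Callisto and Other Non-resonant Satellites}\label{Sec:Callisto}

For $n>k$, the zeros of $V$ are invariant only for the truncated Hamiltonian $\bar F_q$. We therefore need a lower bound for $W_q$ by a power of $\mu$ whose exponent does not depend on $q$. Fix a small $e>0$. By compactness, it suffices to prove Thm \ref{Theo:C} for $\bm$ near a given positive vector $\bm^*$.

\begin{lem}\label{Lem:lower}
There exists $a_1$ with the following property. For every large $q$, and all $(\mu,\bm)$ close enough to $(0,\bm^*)$ with $\mu>0$, there is $\eps\in[e,e+\mu]$ such that $|W_q(\eps,\mu/\eps,\bm)|\ge\mu^{a_1}$.
\end{lem}

\begin{proof}
Let $w_l\in\C[[\mu,\bm-\bm^*]]$ be the $l$-th derivative of $\eps\mapsto W(\eps,\mu/\eps,\bm)$ at $\eps=e$. Suppose that all the $w_l$ vanish on a formal arc with $\mu\not\equiv0$. The coefficients in $s$ of $W(\eps,\mu(s)/\eps,\bm(s))$ are meromorphic in $\eps$, so this series is zero. Writing $W=\sum W_{ab}(\bm)\eps^a\nu^b$, this means that $\sum_{b-a=c}W_{ab}(\bm(s))\mu(s)^b=0$ for every $c\in\Z$. Then $W(\mu(s)/\nu,\nu,\bm(s))=0$, contrary to Prop \ref{Prop:key}.

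A formal power series which vanishes on every formal arc annihilating an ideal belongs to the radical of that ideal. Hence $\mu^{a_0}\in(w_0,\dots,w_{l_0})$ for some $a_0,l_0$. For large $q$, the corresponding derivatives $w_{l,q}$ of $W_q$ are convergent series congruent to $w_l$ modulo $\mu^{a_0+1}$. So $\mu^{a_0}\in(w_{0,q},\dots,w_{l_0,q})$. This holds in the ring of formal series, and therefore, by faithful flatness, in the ring of convergent series. Thus
$$\max_{l\le l_0}|w_{l,q}|\ge\mathrm{Cst}\;\mu^{a_0}$$
near $(0,\bm^*)$. On the interval $[e,e+\mu^{a_0+1}]$, the Taylor polynomial of degree $l_0$ of $W_q(\eps,\mu/\eps,\bm)$ reaches the size $\mathrm{Cst}\,\mu^{a_1-1}$, where $a_1=(l_0+1)(a_0+1)$. The Taylor remainder is $O(\mu^{a_1})$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Thm \ref{Theo:C}]
Choose $\eps$ as in Lem \ref{Lem:lower}, and put $\nu=\mu/\eps$. Call a quantity \emph{tame} if it is bounded by $\mathrm{Cst}\,\mu^{-a}$, where the constant may depend on $q$ but the exponent does not. The $\omega_j$ are bounded, and they are real by Prop \ref{Prop:stab}. By the definition of $W$, the inverses of $\mathrm{Wr}$ and of the divisors $\langle l,\omega\rangle$ with $0<|l|\le q_0+1$ are tame.

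The Hamiltonian $\bar F_q$ is invariant under the free action of the $n'$-torus generated by
$$J=\Big(\sum_{i\le k}\bm_iN_ix_i,\ C,\ \bm_{k+1}x_{k+1},\dots,\bm_nx_n\Big).$$
We work on the manifold of vertical angular momentum, which is preserved by $\phi_q$ and by the flow of $\bar F_q$. Near the torus orbit of the point $(x(0),\lambda^0,\xi=\zeta=0)$, complete $J$ to analytic Darboux coordinates $(J,\varphi,z)$ independent of $\mu$ and $q$. For small $e$ their domain contains our zero of $V$. In these coordinates $\bar F_q=\bar F_q(J,z)$. The zero of $V$ is a critical point in $z$ with normal frequencies $\omega_j$, and at this point
$$\partial_J\bar F_q=(1,-\nu,N_{k+1},\dots,N_n).$$

We continue this critical point to nearby $J$, diagonalize the quadratic part, and perform the Birkhoff normalization in $z$ up to order $q_0$, with $J$ as a parameter. Each change of $z$ extends to a symplectic map by a shift of $\varphi$. The number of steps does not depend on $q$, and the only denominators are the divisors above. By the implicit function theorem and Cauchy's estimates, the resulting change of variables is holomorphic and tame on a polydisc in $(J,u,v)$ whose radius has a tame inverse. With $J$ measured from its value at our zero, we obtain
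$$\bar F_q=H^0(J,I)+O\big((|J|+|u|+|v|)^{q_0+1}\big),$$
where the coefficients of the polynomial $H^0$ and the implied constant are tame.

Next we check the non-degeneracy. Keep $\bar F_q$ fixed, and let $\nu,N_{k+1},\dots,N_n$ vary in the definition of $V$. The proof of Prop \ref{Prop:exist} gives zeros which depend analytically on these parameters. For a unit vector $c=(c_1,c_2,c_{k+1},\dots,c_n,c'_1,\dots,c'_r)$, the function $\langle c,\nabla H^0\rangle$ along these zeros agrees to order $r+1$ with
$$g=c_1-c_2\nu+\sum_{i>k}c_iN_i+\sum_j\pm c'_j\omega_j .$$
Let $\vartheta=\max_{|\alpha|\le r+1}|\langle c,\partial^\alpha\nabla H^0(0)\rangle|$. By the chain rule, the derivatives $\cD^lg$ for $0\le l\le r+1$, and $\partial g/\partial N_i$ for $i>k$, are $O(\vartheta)$. Inverting the Wronskian matrix, we see that $c'_j$, $c_2$ and $c_1+\sum_{i>k}c_iN_i$ are tame multiples of $\vartheta$. The derivatives in $N_i$ then give the same bound for the $c_i$ with $i>k$, and finally for $c_1$. Since $|c|=1$, the quantity $1/\vartheta$ is tame, uniformly in $c$. In the plane the same argument applies, with the vertical $c'_j$ equal to zero.

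Now take $\delta=\mu^{a_2}$, with $a_2$ large compared with all the exponents above. This choice does not depend on $q$. The first two hypotheses of Prop \ref{Prop:KAM} hold, and the Birkhoff remainder is at most $\delta^{q_0}/2$. On the domain of that proposition $x-x(0)=O(\mu)$, so the term $\mu F_{rem}$ of Prop \ref{Prop:elim} is $O(\mu^{1+q/2})$. Fixing a large $q\ge2a_2q_0$, we obtain the third hypothesis for $F\circ\phi_q$ and all small $\mu$.

Thus $F$ has a set of positive measure of KAM tori within a distance $O(\mu)$ of the torus of zeros of $V$. By Prop \ref{Prop:exist} they have the stated mean motions, eccentricities and critical arguments, because the vector $A^T\one$ has $k$ non-zero components of alternating signs followed by $n-k$ zeros.
\end{proof}

\begin{question}
For the Galilean chain together with Callisto at a prescribed distance, is there a set of positive measure of librating tori for all masses below a threshold independent of the mass ratios?
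\end{question}

\end{document}
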